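# A short proof of duality and decidable subtyping for timed session types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoletti, Cimoli and Murgia proved that compliance, the existence of a compliant type, and semantic subtyping are decidable for timed session types. They also proved that every type that has a compliant type has a computable greatest one. We give a short proof of these results, at full strength and directly from the definitions. It uses one pruning procedure twice. On the syntax graph of a type, the procedure yields the greatest compliant type. On a product of two graphs, it decides compliance.

## 1. Introduction

**Known results.** Timed session types (TSTs) describe synchronous two-party protocols with clock constraints. An untimed session type is compliant with its syntactic dual, and subtyping reduces to compliance with that dual [4]. A TST, by contrast, may have no compliant type at all.

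The theorem in Section 2 was announced in [2] and proved in full by Bartoletti, Cimoli and Murgia [1]. Their proof occupies Sections 3–6 and 8 and Appendices A–D of [1], and it is the only one I know. Later work on timed session types [5, 11, 13] addresses asynchronous communication. The fixed-point account of compliance in [12] is untimed.

**What is new.** The contribution is a simpler proof of the same theorem. It rests on two observations.

1. The states that have a compliant partner form the largest *safe* set of the type's syntax graph. Recursion is just a back edge in this graph, so neither nested fixed points nor substitution lemmas are needed.
2. Compliance itself is the largest safe set of a product graph, so it needs no separate decision procedure.

| Task | In [1] | Here |
|---|---|---|
| Deciding compliance | An equational normal form with its own semantics, an encoding into timed automata, a bisimulation, and decidability of deadlock freedom [3] | Lemma 2 on a product graph |
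| Finding the states that have a partner | Two kind systems, their equivalence, and region theory | Lemma 2 on the syntax graph |
| Soundness | Substitution lemmas for kinds and for duals, then coinduction | A direct check of one invariant |
| Completeness | Well-founded induction on open terms, using recursion depth | Maximality of the safe set |

The proof, in Sections 3 and 4, invokes no result from [1] or elsewhere. Section 5 is not needed for the theorem. It shows that our objects coincide with the kinds and the canonical compliant of [1], so the results are also recovered in their original wording. The runtime monitor of [1] and its particular Uppaal encoding are separate topics that I do not treat.

**Credit.** Lemma 1 restates and reproves the coinductive characterisation of compliance in [1]. The form of the dual type and the two invariants used to verify it also come from [1]. Pruning is the standard iteration for timed safety games [10], with symbolic predecessors as in [9]. It has been used for timed specifications [7] and for finding partners of untimed services [14]. Pruning and then exchanging inputs with outputs appears in Dill's trace theory [8] and in its timed extension [6].

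## 2. Definitions and statement

The definitions are those of [1].

A *valuation* $\nu$ maps clocks to nonnegative reals. We write $\mathbf 0$ for the zero valuation, $\nu+\delta$ for $\nu$ with all clocks advanced by $\delta$, and $\nu[R]$ for $\nu$ with the clocks in $R$ reset to zero. A *guard* is a Boolean combination of *atoms* $x\circ d$ and $x-y\circ d$, where $x,y$ are clocks, $d\in\mathbb N$ and $\circ\in\{<,\le,=,\ge,>\}$.

TSTs are given by the grammar

$$p ::= \mathbf 1 \;\mid\; \bigoplus_{i\in I} {!a_i}\{g_i,R_i\}.p_i \;\mid\; \sum_{i\in I} {?a_i}\{g_i,R_i\}.p_i \;\mid\; \mathrm{rec}\,X.p \;\mid\; X .$$

Here $I$ is finite and nonempty, the actions $a_i$ of a choice are distinct, the $g_i$ are guards, the $R_i$ are finite sets of clocks, and recursion is guarded. Types are closed unless stated otherwise, and they are executed up to unfolding of recursion.

A *state* is a pair $(p,\nu)$. It is *final*, a *sender* or a *receiver* according as $p$ unfolds to $\mathbf 1$, to a $\bigoplus$ or to a $\sum$. A configuration $s\mid t$ evolves by the following steps, in which either side may take either role.

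- **Commit.** An uncommitted sender $(p,\nu)$ commits to a branch $!a\{g,R\}.p'$ with $\nu\models g$. The other side is unchanged.
- **Synchronise.** Suppose one side has valuation $\nu$ and is committed to $!a\{g,R\}.p'$. Suppose the other is a receiver $(q,\eta)$ with a branch $?a\{h,S\}.q'$ such that $\eta\models h$. Then the two sides become $(p',\nu[R])$ and $(q',\eta[S])$.
- **Delay.** Both valuations advance by some $\delta>0$. Neither side may be committed. After the delay, each sender must still be able to satisfy one of its guards, at once or later.

A configuration is a *deadlock* if its sides are not both final and it cannot commit or synchronise, either at once or after a delay step.

States $s,t$ are *compliant*, written $s\bowtie t$, if no deadlock is reachable from $s\mid t$. This relation is symmetric, and we call $t$ a *partner* of $s$. We write $s\sqsubseteq t$ if every partner of $t$ is a partner of $s$. For types, $p\bowtie q$ and $p\sqsubseteq q$ (*subtyping*) refer to the states $(p,\mathbf 0)$ and $(q,\mathbf 0)$. A type $p$ *admits a compliant* if $p\bowtie q$ for some type $q$.

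*Remark.* Our wording of deadlock is the one given immediately after Definition 3.1 of [1] and used in its examples and proofs. Definition 3.1 itself shifts the valuations by $\delta$, and this must be understood as a permitted delay. Otherwise $!a\{x=0\}.!b\{\mathit{false}\}.\mathbf 1$ would be compliant with $?a\{y=1\}.\mathbf 1$, contradicting the completeness theorem of [1].

> **Theorem** (Bartoletti, Cimoli and Murgia).
>
> **(1)** Compliance between TSTs is decidable.
>
> Moreover, from a TST $p$ one can compute a guard $k_p$ and a TST $\bar p$ with the following properties. Let $\nu$ be any valuation, and put $s=(p,\nu)$ and $\bar s=(\bar p,\nu)$.
>
> **(2)** $s$ has a partner $\iff \nu\models k_p\iff s\bowtie\bar s$. In particular, it is decidable whether $p$ admits a compliant.
>
> **(3)** For all states $t,u$, if $t\bowtie s$ and $\bar s\bowtie u$, then $t\bowtie u$. That is, every partner $t$ of $s$ satisfies $t\sqsubseteq\bar s$. So if $p$ admits a compliant, $\bar p$ is a greatest one.
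>
> **(4)** $q\sqsubseteq p$ if and only if $p$ admits no compliant or $q\bowtie\bar p$. In particular, subtyping is decidable.

## 3. Two lemmas

### Types as graphs

Read the syntax tree of a type as a finite graph. The *nodes* are the occurrences of $\mathbf 1$ and of choices. A variable is a pointer to its binder, and a binder $\mathrm{rec}\,X$ is a pointer to its body. Since recursion is guarded, following pointers from any occurrence leads to a node. Each branch is an edge to the node reached in this way from its continuation.

Following pointers is the same as unfolding. To see this, let each occurrence stand for the closed term obtained by replacing its free variables with the closed terms of their binders. A variable and its binder then stand for the same term. The term of a binder unfolds to that of its body. The continuations of the term of a choice are the terms of its children. We may therefore take states to be pairs $(n,\nu)$, where $n$ is a node in the graph of some type.

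An *event* is a pair $e=(\delta,a)$ consisting of a delay $\delta\ge0$ and an action. It is *enabled* in $s=(n,\nu)$ if $n$ has a branch with action $a$ whose guard holds at $\nu+\delta$. That branch is unique. If it has reset set $R$ and target $n'$, we put

$$s\cdot e=(n',(\nu+\delta)[R]).$$

Let $E(s)$ be the set of events enabled in $s$.

### Compliance, one message at a time

Two states *match* if both are final, or if one is a sender, the other is a receiver, and

$$\varnothing\ne E(\text{sender})\subseteq E(\text{receiver}).$$

An *invariant* is a set of matching pairs which, whenever it contains $(s,t)$, also contains $(s\cdot e,t\cdot e)$ for every $e\in E(s)\cap E(t)$.

**Lemma 1.** *Compliance is the largest invariant.*

*Proof.* We first show that compliance is an invariant. Two final states match and enable no events, so let $s\bowtie t$ with $s,t$ not both final. Since $s\mid t$ is not a deadlock, one side can commit, possibly after a delay. Say this side is $s$. Then $s$ is a sender and $E(s)\neq\varnothing$.

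After that commitment, time cannot pass. If $t$ were not a receiver, a deadlock would follow after at most one further commitment. So $t$ is a receiver.

For any $e=(\delta,a)\in E(s)$, the configuration can wait $\delta$ and commit to $a$. The only step that can follow is a synchronisation, so this step must be possible. Hence $e\in E(t)$. The configuration $s\cdot e\mid t\cdot e$ is reachable, so $s\cdot e\bowtie t\cdot e$.

Conversely, let $(s,t)$ belong to an invariant. If both states are final, they remain final and no deadlock occurs. Otherwise, say $s$ is the sender. Before its first synchronisation, a run from $s\mid t$ consists of delays, of total length $\delta\geq 0$, possibly followed by a commitment to some action $a$.

- Before the commitment there is no deadlock, because the sender can still wait for one of its guards and commit. Initially this holds because $E(s)\ne\varnothing$, and after a delay it holds by the delay rule.
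- After the commitment we have $e=(\delta,a)\in E(s)\subseteq E(t)$, so synchronisation is possible. It is the only possible step, and it leads to $(s\cdot e,t\cdot e)$, which is again in the invariant.

By induction on the number of synchronisations, no run reaches a deadlock. ∎

### Pruning

A *timed graph* is a finite directed graph in which each node is marked final, sender or receiver, and each edge carries a guard and a reset set. Parallel edges and nodes without outgoing edges are allowed. Its states are the pairs $(n,\nu)$. An edge $n\xrightarrow{g,R}n'$ gives $(n,\nu)$ the *successor* $(n',(\nu+\delta)[R])$ for each $\delta\ge0$ with $\nu+\delta\models g$. In the graph of a type, the successors of $s$ are exactly the states $s\cdot e$.

A set $W$ of states is **safe** if

- every non-final state in $W$ has a successor in $W$, and
- every successor of a sender in $W$ is in $W$.

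**Lemma 2.** *Every timed graph has a largest safe set $K$. One can compute guards $k_n$ such that $K=\{(n,\nu):\nu\models k_n\}$.*

*Proof.* Let $c\in\mathbb N$ bound the constants in the graph. Call a guard *small* if it uses only clocks of the graph and constants at most $c$. From a small guard $g$ we can compute small guards $g[R]$ and ${\downarrow}g$ such that

$$\nu\models g[R]\iff\nu[R]\models g,\qquad\qquad \nu\models{\downarrow}g\iff\exists\delta\ge0:\ \nu+\delta\models g .$$

For $g[R]$, substitute $0$ for the clocks in $R$ and simplify. An atom $0-y\circ d$ becomes a truth value if $d>0$, and a comparison of $y$ with $0$ if $d=0$.

For ${\downarrow}g$, write $g$ as a disjunction of conjunctions of small atoms other than equalities, and eliminate $\delta$ from each conjunction by the Fourier–Motzkin method. Atoms $x-y\circ d$ do not depend on $\delta$ and are kept. The other atoms, together with $\delta\ge0$, give lower bounds on $\delta$ of the form $0$ or $d-x$, and upper bounds of the form $d'-y$. A suitable $\delta$ exists exactly when each lower bound is at most each upper bound, strictly so if either bound is strict. These conditions compare $y$ with $d'$, or $y-x$ with $d'-d$. Since $|d'-d|\le c$, they are small atoms, after changing signs when $d'<d$.

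Call a set of states *definable* if it is given by one small guard per node. Definable sets are effectively closed under Boolean operations. Let $\mathrm{Pre}(W)$ be the set of states that have a successor in $W$. If $W$ is given by small guards $f_n$, then $\mathrm{Pre}(W)$ is given at node $n$ by the small guard

$$\bigvee_{n\xrightarrow{g,R}n'}{\downarrow}\big(g\wedge f_{n'}[R]\big).$$

Let $W_0$ be the set of all states. Obtain $W_{i+1}$ from $W_i$ by deleting

- the non-final states outside $\mathrm{Pre}(W_i)$, and
- the senders in $\mathrm{Pre}(W_0\setminus W_i)$.

By induction, each $W_i$ is effectively definable and contains every safe set.

Suppose there are $N$ nodes and $M$ small atoms. Classify states by their node and by the small atoms they satisfy. There are at most $N2^M$ classes, and each $W_i$ is a union of classes. Every round that changes the set deletes a class, so $W_{i+1}=W_i$ for $i=N2^M$. This equality says that $W_i$ is safe. Take $K=W_i$. ∎

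## 4. Proof of the theorem

### Part (1): prune the product

The two sides of a configuration have separate valuations, so we may rename the clocks of $p$ and $q$ apart. A pair of states of their graphs is then a pair of nodes with a single valuation.

Form a timed graph whose nodes are these pairs of nodes and one extra node $\bot$. Mark the pairs of final nodes as final. Mark every other node, including $\bot$, as a sender.

Only pairs consisting of a sender and a receiver have outgoing edges. For each branch $!a\{g,R\}$ of the sender, add edges as follows.

- If the receiver has a branch $?a\{h,S\}$, add an edge with guard $g\wedge h$ and reset set $R\cup S$ to the pair of targets. Also add an edge with guard $g\wedge\neg h$ to $\bot$.
- Otherwise, add an edge with guard $g$ to $\bot$.

Edges to $\bot$ reset nothing. Thus each event $e$ of the sender takes $(s,t)$ to $(s\cdot e,t\cdot e)$ if the receiver enables $e$, and to a state at $\bot$ if it does not.

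A safe set contains no non-final state without successors. In particular, it contains no state at $\bot$. The safe sets of the product are therefore exactly the invariants that relate states of the two graphs. By Lemma 1, the largest safe set is compliance between these states. Compute it by Lemma 2, and evaluate the guard of the initial pair of nodes at $\mathbf 0$. This decides $p\bowtie q$.

### The construction: prune the type

Apply Lemma 2 to the graph of $p$, obtaining $K$ and the guards $k_n$. Let $k_p$ be the guard of the initial node. Obtain $\bar p$ from $p$ in two steps.

1. In every input branch, with guard $g$, reset set $R$ and target $n$, replace $g$ by $g\wedge k_n[R]$.
2. Exchange $!$ with $?$, and $\bigoplus$ with $\sum$, everywhere.

Binders and variables are untouched. So $\bar p$ is a TST whose graph has the same shape, with a node $\bar n$ for each node $n$. For any state $s=(n,\nu)$ of the graph of $p$, write $\bar s=(\bar n,\nu)$. For $s\in K$ we have

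$$E(\bar s)=\{e\in E(s): s\cdot e\in K\},\qquad \bar s\cdot e=\overline{s\cdot e}\quad\text{for }e\in E(\bar s). \tag{$*$}$$

For a receiver, this holds by construction. For a sender, the guards are unchanged and all successors lie in $K$ by safety. For a final state, there are no events.

### Part (2)

*Every state of the graph of $p$ that has a partner lies in $K$.* Suppose $s\bowtie t$ and $s$ is not final. By Lemma 1, the set $E(s)\cap E(t)$ is nonempty, and it equals $E(s)$ if $s$ is a sender. For each $e$ in this set, $s\cdot e$ has the partner $t\cdot e$. So the states that have a partner form a safe set, which is contained in $K$.

*If $s\in K$, then $s\bowtie\bar s$.* Let $s\in K$ be non-final. By $(*)$ and safety, $E(\bar s)$ is a nonempty subset of $E(s)$, and it equals $E(s)$ if $s$ is a sender. So $s$ and $\bar s$ match, as they also do when $s$ is final. By $(*)$, each common event $e$ leads to $(s\cdot e,\overline{s\cdot e})$ with $s\cdot e\in K$. Thus $\{(s,\bar s):s\in K\}$ is an invariant, and Lemma 1 applies.

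These two facts give the equivalences in (2). In particular, $p$ admits a compliant exactly when $\mathbf 0\models k_p$.

### Part (3)

Consider all pairs $(t,u)$ such that $t\bowtie s$ and $\bar s\bowtie u$ for some state $s$ of the graph of $p$. By Lemma 1, it suffices to show that these pairs form an invariant. Such an $s$ has a partner, so $s\in K$ and $(*)$ applies.

- If $s$ is final, then so are $t$, $\bar s$ and $u$.
- If $s$ is a sender, then $t$ and $\bar s$ are receivers, $u$ is a sender, and
 $$\varnothing\ne E(u)\subseteq E(\bar s)\subseteq E(s)\subseteq E(t).$$
- If $s$ is a receiver, then $t$ and $\bar s$ are senders and $u$ is a receiver. For each $e\in E(t)$, the state $s\cdot e$ has the partner $t\cdot e$, so it lies in $K$. By $(*)$,
 $$\varnothing\ne E(t)\subseteq E(\bar s)\subseteq E(u).$$

In each case $t$ and $u$ match, and every event $e$ common to them is enabled in all four states. Lemma 1 and $(*)$ give $t\cdot e\bowtie s\cdot e$ and $\overline{s\cdot e}\bowtie u\cdot e$. So $(t\cdot e,u\cdot e)$ is again one of our pairs.

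### Part (4)

If $p$ admits no compliant, then $(p,\mathbf 0)$ has no partner by (2), and $q\sqsubseteq p$ holds vacuously.

Otherwise $p\bowtie\bar p$ by (2), so $q\sqsubseteq p$ implies $q\bowtie\bar p$. Conversely, suppose $q\bowtie\bar p$. Then (3), with $u=(q,\mathbf 0)$, shows that every partner of $(p,\mathbf 0)$ is a partner of $(q,\mathbf 0)$.

Decidability of subtyping now follows from (1) and (2). ∎

**Corollary** (also in [1]). *If $s=(p,\nu)$ has a partner, then $s$ and $\bar{\bar s}$ have the same partners.*

*Proof.* Part (2), applied to $p$ and then to $\bar p$, gives $s\bowtie\bar s$ and $\bar s\bowtie\bar{\bar s}$. One inclusion is (3) for $p$ with $u=\bar{\bar s}$. The other is (3) for $\bar p$ with $t=s$. ∎

## 5. Agreement with the kind system

In [1], part (2) is phrased in terms of a kind system. We check that this system produces the same objects as our construction.

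The kinding rules are syntax-directed. They assign a unique set $\kappa(v,\Gamma)$ of valuations to each possibly open term $v$ and each environment $\Gamma$ that maps its free variables to sets of valuations:

- $\kappa(\mathbf 1,\Gamma)$ is the set of all valuations, and $\kappa(X,\Gamma)=\Gamma(X)$.
- Let $v$ be a choice with branches $a_i\{g_i,R_i\}.v_i$. Call $(\delta,i)$ a *move* at $\nu$ if $\delta\geq0$ and $\nu+\delta\models g_i$. Call it *good* if also $(\nu+\delta)[R_i]\in\kappa(v_i,\Gamma)$. For a $\sum$, we have $\nu\in\kappa(v,\Gamma)$ exactly when some move is good. For a $\bigoplus$, we have $\nu\in\kappa(v,\Gamma)$ exactly when there is a move and all moves are good.
- $\kappa(\mathrm{rec}\,X.v,\Gamma)=\bigcup\{A:A\subseteq F(A)\}$, where $F(A)=\kappa(v,\Gamma[X\mapsto A])$.

By structural induction, $\kappa$ is monotone in $\Gamma$. The union $U$ in the last clause is then a fixed point of $F$, by the usual Knaster–Tarski argument. Indeed, monotonicity gives $U\subseteq F(U)$, so $F(U)$ is itself one of the sets in the union.

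Fix a closed $p$, with its bound variables renamed apart. To each occurrence $v$ in $p$, assign an environment $\Gamma_v$ and the kind $L_v=\kappa(v,\Gamma_v)$, working down from the root. The root has the empty environment. The children of a choice inherit its environment. The body of a binder $b$ of $X$ receives $\Gamma_b[X\mapsto L_b]$.

The canonical compliant of [1] is defined by the same two steps as our $\bar p$, with the kind $L_v$ of each continuation $v$ in place of $k_n$. Let $K_v$ be the set of valuations satisfying $k_n$, where $n$ is the node reached from $v$ by following pointers.

**Proposition.** *$L_v=K_v$ for every occurrence $v$ in $p$.*

*Proof.* The sets $L_v$ are constant along pointers. This holds by definition at variables, and by the fixed-point property at binders. The clause for choices then shows that $\{(n,\nu):\nu\in L_n\}$ is safe. Hence $L_v\subseteq K_v$.

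For the converse, call $\Gamma$ *large for $v$* if $\Gamma(X)\supseteq K_b$ whenever $X$ is free in $v$ and $b$ is its binder. We show by structural induction that $K_v\subseteq\kappa(v,\Gamma)$ for every such $\Gamma$.

This is immediate for $\mathbf 1$ and for variables. For choices, it follows from the induction hypothesis and the safety of $K$. For $b=\mathrm{rec}\,X.v$, the induction hypothesis gives

$$K_b=K_v\subseteq\kappa(v,\Gamma[X\mapsto K_b]),$$

so $K_b$ is one of the sets whose union is $\kappa(b,\Gamma)$.

Finally, work down from the root, whose empty environment is large. If $\Gamma_v$ is large for $v$, then $K_v\subseteq L_v$, and so the environments of the children of $v$ are large as well. ∎

Thus $k_p$ defines the kind of $p$, and $\bar p$ is the canonical compliant of [1] up to equivalence of guards. The theorem therefore also gives soundness and completeness of the kind system, decidability of kind inference, and computability of the canonical compliant.
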